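\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Stab}{Stab}

\usepackage{hyperref}

\title{One-ended subgroups of cubulated hyperbolic groups via double covers of the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Wilton's theorem that every cubulated hyperbolic group, other than a free or surface group, contains a one-ended quasiconvex subgroup of infinite index. The argument studies the action of the group on the double covers of its Gromov boundary. It needs no JSJ decomposition, and does not assume the case of graphs of free groups.
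\end{abstract}

An infinite-sheeted cover of a closed surface is homotopy equivalent to a graph. So a \emph{surface group}, meaning the fundamental group of a closed aspherical surface, resembles a free group in having no one-ended subgroup of infinite index. Questions of Gromov and Whyte ask whether any other torsion-free hyperbolic group behaves in this way (see \cite[\S6]{Wilton}). Wilton settled the matter for \emph{cubulated} groups, the fundamental groups of compact non-positively curved cube complexes \cite[Theorem A]{Wilton}.

\begin{letterthm}[Wilton]\label{thm: main}
If a cubulated hyperbolic group $G$ is neither free nor a surface group, then some quasiconvex subgroup of infinite index in $G$ is one-ended.
\end{letterthm}

\noindent From this, Wilton deduces similar statements for virtually special, free-by-cyclic and one-relator groups. Our purpose is to give a simpler proof of Theorem \ref{thm: main}.

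The proof in \cite{Wilton} develops a Whitehead theory for cube complexes, and combines it with Shepherd's theorem on half-spaces \cite{Shepherd}, the algebraic annulus theorem \cite{DS} and projection complexes \cite{BBF} (for the last of which Genevois is reported there to have a substitute). This handles groups with no cyclic splitting. The other groups are treated using Bowditch's JSJ decomposition \cite{BowJSJ} and an earlier theorem about graphs of free groups \cite{Wilton12}. We use none of these tools. We do retain Stallings' theorem on ends and three further deep results: Agol's separability theorem, the local connectedness of the boundary together with its lack of cut points, and the convergence group theorem. All are inputs to the original proof, the last two by way of \cite{BowJSJ}.

Here is the idea. Suppose that $G$ is one-ended and that its quasiconvex subgroups of infinite index are free. Let $D$ be the $\Z/2\Z$-vector space of double covers of $\partial G$. A hyperplane cuts $\partial G$ into two halves, and the covers that are trivial on both halves form a subspace $M$ of $D$. Two facts are played against each other. The first is that $M$ generates $D$ even over very deep finite-index subgroups of $G$ (Proposition \ref{prop: generation}). The second is that, unless $M=D$, this forces some non-trivial cover in $M$ to become trivial when a single point away from the cut is deleted (Proposition \ref{prop: escape}). Such a cover $y$ provides a new way to cut $\partial G$ in half, for which $M=\{0,y\}$. Applying the same two facts again gives $D=\{0,y\}$, and then $\partial G$ is a circle.

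The strategy of using separability to push the translates of a hyperplane apart, and then cutting along them, is Wilton's. Lemma \ref{lem: finite} serves the same purpose as his pigeonhole argument \cite[\S3.2]{Wilton}, which builds on work of Cashen--Macura \cite{CM}, and the choice of a longest term in Proposition \ref{prop: escape} replaces his search for an outermost hyperplane \cite[\S3.3]{Wilton}. The sets $\Lambda_x$ of \S\ref{sec: covers} are modelled on Bowditch's classes of local cut points \cite{BowJSJ}. Walls in the boundary appear in work of Bergeron--Wise \cite{BW} and of Haulmark--Manning \cite{HM}, who also study intersections of their sides. By Bestvina--Mess \cite{BM}, $D$ is the module $H^2(G;(\Z/2\Z)G)$ studied by Farrell \cite{Farrell}. We will not need this identification, but it makes Lemma \ref{lem: odd curve} a relative of a non-vanishing theorem of Mihalik--Shepherd \cite{MS}.

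Section \ref{sec: prelim} collects the background. Sections \ref{sec: covers} and \ref{sec: walls} treat double covers and walls respectively, and Section \ref{sec: proof} deduces Theorem \ref{thm: main}. We close with a question in Section \ref{sec: questions}.

\section{Preliminaries}\label{sec: prelim}

Until Section \ref{sec: proof}, $G$ is a one-ended, torsion-free hyperbolic group and $Z=\partial G$ is its Gromov boundary, with a fixed metric inducing its topology.

\subsection{Boundaries and separability}

We quote the following results. The first is due to Bestvina--Mess \cite{BM}, Bowditch \cite{BowTree}, Levitt \cite{Levitt} and Swarup \cite{Swarup}.

\begin{theorem}\label{thm: peano}
The compact metric space $Z$ is connected and locally connected, and $Z\sm\{p\}$ is connected for every $p\in Z$.
\end{theorem}

\noindent By classical point-set topology, such a space is locally path-connected, and any two of its points lie on a simple closed curve \cite{Whyburn}.

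\begin{theorem}[Tukia, Gabai, Casson--Jungreis \cite{Tukia,Gabai,CJ}]\label{thm: circle}
If $Z$ is a circle then $G$ is a surface group.
\end{theorem}

A subgroup is \emph{separable} if it is an intersection of finite-index subgroups. The next theorem is \cite[Corollary 1.2]{Agol}, and builds on work of Haglund--Wise \cite{HW}.

\begin{theorem}[Agol]\label{thm: agol}
If $G$ is cubulated then its quasiconvex subgroups are separable.
\end{theorem}

\subsection{Limit sets}

Fix a Cayley graph of $G$, with word length $|g|$ and Gromov product $(g\cdot h)=\frac12(|g|+|h|-|g^{-1}h|)$. We write $\Lambda H\subseteq Z$ for the limit set of a subgroup $H$. For a sequence of sets, $A_n\to p$ means that each neighbourhood of $p$ contains $A_n$ for all large $n$. We use the basic theory of hyperbolic groups freely \cite{BH,BowConv}, in particular the following facts.

\begin{itemize}
\item[(H1)] If $g_n\to p\in Z$ and $g_n^{-1}\to q\in Z$, then $g_nA\to p$ for every closed $A\subseteq Z$ that misses $q$.
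\item[(H2)] Every $p\in Z$ is a conical limit point: there are $g_n\in G$ and distinct $a,b\in Z$ such that $g_np\to a$, and $g_nA\to b$ for every closed $A\subseteq Z$ that misses $p$.
\item[(H3)] If $H$ is quasiconvex, then geodesics with endpoints in $H\cup\Lambda H$ stay uniformly close to $H$, and $\Lambda H$ is homeomorphic to $\partial H$.
\end{itemize}

The next two lemmas are also standard (cf.\ \cite{GMRS,Swenson}).

\begin{lemma}\label{lem: shortest}
Let $H$ be quasiconvex, and let each $g_n$ be a shortest element of the coset $g_nH$. If $g_n^{-1}\to p\in Z$ then $p\notin\Lambda H$.
\end{lemma}
\begin{proof}
The identity is a closest point of $H$ to $g_n^{-1}$, and hence to every point of a geodesic $[1,g_n^{-1}]$. A subsequence of these geodesics converges to a ray from $1$ to $p$ whose distance from $H$ is unbounded. Now apply (H3).
\end{proof}

\begin{lemma}[Recognising limit sets]\label{lem: null}
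Let $K\leq G$ preserve a closed set $E\subseteq Z$ with at least two points. Suppose that, for each $\epsilon>0$, only finitely many cosets $gK$ satisfy $\diam(gE)\geq\epsilon$. Then $K$ is quasiconvex and $\Lambda K=E$.
\end{lemma}
\begin{proof}
The union $Y$ of all geodesic lines with both ends in $E$ is $K$-invariant and quasiconvex, and has limit set $E$. By compactness, there is $\epsilon>0$ such that the ends of any geodesic line through $1$ are at least $\epsilon$ apart. So $\diam(g^{-1}E)\geq\epsilon$ for each vertex $g$ of $Y$. The vertices of $Y$ therefore form finitely many cosets $Kg$, and $Y$ is at finite Hausdorff distance from $K$.
\end{proof}

\section{Double covers}\label{sec: covers}

Let $D=\check H^1(Z;\Z/2\Z)$, regarded as the set of isomorphism classes of two-sheeted covering spaces of $Z$. This is a vector space over $\Z/2\Z$ on which $G$ acts linearly. Zero is the trivial cover, and the sum of two covers is their fibre product modulo the diagonal involution.

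A class is \emph{trivial on} $A\subseteq Z$ if the cover has a continuous section over $A$. Each section $s$ has an opposite section $\bar s$, and two sections of a cover agree on a clopen subset of their common domain. Sections of $x$ and $x'$ over $A$ add to give a section of $x+x'$ over $A$.

\subsection{Sets that carry a class}

\begin{definition}[Odd loops and carrying]\label{def: carry}
A loop in $Z$ is \emph{odd} for $x\in D$ if its lifts to the cover are not closed. A closed set $A\subseteq Z$ \emph{carries} $x$ if $x$ is trivial on $Z\sm A$. Since $Z$ is locally path-connected, this holds if and only if $A$ meets every odd loop.
\end{definition}

Disjoint sets can carry the same class: the connected double cover of a circle is carried by each point. The following properties are immediate.
\begin{itemize}
\item[(C1)] If $A$ carries $x$ and $A'$ carries $x'$, then $A\cup A'$ carries $x+x'$.
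\item[(C2)] Given $x\in D$ and $q\in Z$, some closed set that misses $q$ carries $x$, because covers are locally trivial.
\item[(C3)] If each $A_n$ carries $x$ and $A_n\to p$, then the point $p$ carries $x$, because loops are compact.
\end{itemize}

Local connectedness gives us a pigeonhole principle.

\begin{lemma}[Finiteness]\label{lem: finite}
For each $\epsilon>0$, there are only finitely many $x\in D$ such that two sets at distance at least $\epsilon$ both carry $x$.
\end{lemma}
\begin{proof}
Such an $x$ is trivial on every set of diameter less than $\epsilon$. Cover $Z$ by finitely many connected open sets $O_i$ of diameter less than $\epsilon/2$, and choose a section $s_i$ of $x$ over each $O_i$. If $O_i$ meets $O_j$ then $x$ is trivial on $O_i\cup O_j$, and by connectedness each of $s_i,s_j$ stays in one sheet over this union. So $s_i$ and $s_j$ agree either everywhere or nowhere on $O_i\cap O_j$. These finitely many alternatives determine $x$.
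\end{proof}

Let $\Lambda_x$ be the set of points that carry $x$. It is the intersection of the odd loops for $x$, so it is closed. Clearly $g\Lambda_x=\Lambda_{gx}$.

\begin{lemma}[Stabilisers]\label{lem: stabiliser}
If $x\neq0$ is carried by a point, then $\Stab(x)$ is an infinite quasiconvex subgroup with limit set $\Lambda_x$.
\end{lemma}
\begin{proof}
Let $p\in\Lambda_x$, let $A$ be a set that carries $x$ and misses $p$, and take $g_n,a,b$ as in (H2). The class $g_nx$ is carried both by $g_np\to a$ and by $g_nA\to b$. By Lemma \ref{lem: finite}, it is constant along a subsequence, and by (C3) this constant class is carried by each of $a$ and $b$. Hence $\Lambda_x$ has at least two points.

If $\diam(g\Lambda_x)\geq\epsilon$ then $gx$ belongs to the finite set of Lemma \ref{lem: finite}, so $g$ lies in one of finitely many cosets of $\Stab(x)$. Lemma \ref{lem: null} completes the proof.
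\end{proof}

\subsection{Generation over finite-index subgroups}

For a subspace $M\subseteq D$ and a subgroup $G_0\leq G$, let $G_0M$ denote the span of the $G_0$-translates of $M$. The next result is our source of classes carried by points.

\begin{proposition}\label{prop: escape}
Let $K$ be a separable quasiconvex subgroup, and let $M\subseteq D$ be a $K$-invariant subspace whose elements are all carried by $\Lambda K$. Suppose that $G_0M=D$ for every finite-index subgroup $G_0$ containing $K$. Then either $M=D$, or some non-zero element of $M$ is carried by a point outside $\Lambda K$.
\end{proposition}
\begin{proof}
Suppose that $x\in D\sm M$. By separability, for each $n$ there is a finite-index subgroup $G_n\supseteq K$ such that all elements of $G_n\sm K$ have length at least $n$. Since $G_nM=D$ and $M$ is $K$-invariant, we can write
\[
x=\sum_{g\in F_n}g\,m_{n,g}\,,\qquad m_{n,g}\in M\sm\{0\}\,,
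\]
where $F_n\subseteq G_n$ is a finite set of shortest representatives of distinct cosets $gK$. Let $g_n$ be a longest element of $F_n$, and put $m_n=m_{n,g_n}$. Then
\begin{equation}\label{eqn: longest}
m_n=g_n^{-1}x+\sum_{g\in F_n\sm\{g_n\}}g_n^{-1}g\,m_{n,g}\,.
\end{equation}
Because $x\notin M$, we have $F_n\not\subseteq K$, so $|g_n|\geq n$. Pass to a subsequence along which $g_n^{-1}\to p\in Z$ and $g_n\to q\in Z$. By Lemma \ref{lem: shortest}, $p\notin\Lambda K$. We will show that the right-hand side of (\ref{eqn: longest}) is carried by sets converging to $p$.

By (C2), $x$ is carried by a set $A$ that misses $q$. So $g_n^{-1}x$ is carried by $g_n^{-1}A$, and $g_n^{-1}A\to p$ by (H1).

Each remaining term is carried by $u\Lambda K$, where $u=g_n^{-1}g\in G_n\sm K$. Since $|g|\leq|g_n|$,
\[
(g_n^{-1}\cdot u)=\tfrac12\left(|g_n|+|u|-|g|\right)\geq\tfrac12|u|\geq\tfrac12n\,.
\]
Every element of $uK$ has length at least $n$, and geodesics between such elements stay uniformly close to $uK$. So $(u\cdot v)\geq n-c$ for all $v\in uK$, and hyperbolicity gives $(g_n^{-1}\cdot v)\geq n/2-c'$, where $c$ and $c'$ depend only on $G$ and $K$. Thus the cosets $uK$, and with them the sets $u\Lambda K$, converge to $p$ uniformly in $g\in F_n\sm\{g_n\}$.

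By (C1), $m_n$ is therefore carried by a set $B_n$, where $B_n\to p$. It is also carried by $\Lambda K$, which misses $p$. By Lemma \ref{lem: finite}, $m_n$ is constant along a subsequence, and by (C3) this non-zero class is carried by $p$.
\end{proof}

\section{Walls}\label{sec: walls}

\subsection{Walls and twists}

\begin{definition}[Wall]\label{def: wall}
A \emph{wall} $(H,Z^\pm)$ consists of a quasiconvex subgroup $H$ and two closed, $H$-invariant, proper subsets $Z^+,Z^-$ of $Z$ such that
\[
Z^+\cup Z^-=Z\quad\text{and}\quad Z^+\cap Z^-=\Lambda H\,.
\]
Its \emph{twist space} $M\subseteq D$ consists of the classes that are trivial on each of $Z^+$ and $Z^-$.
\end{definition}

The subspace $M$ is $H$-invariant. Its elements are carried by $\Lambda H$, since $Z\sm\Lambda H$ is the disjoint union of the open sets $Z\sm Z^\pm$. Given a clopen subset $A$ of $\Lambda H$, glue the trivial covers of $Z^+$ and $Z^-$ together over $\Lambda H$, exchanging the sheets over $A$. The result is the \emph{twist} $t(A)\in M$, which has sections $s^\pm$ over $Z^\pm$ that disagree exactly on $A$. Choosing sections shows that every element of $M$ is a twist, and replacing $s^+$ by its opposite shows that $t(A)=t(\Lambda H\sm A)$.

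Apart from Theorem \ref{thm: agol}, the next lemma is our only use of cube complexes. The basic facts about hyperplanes that it needs are due to Sageev \cite{Sageev}.

\begin{lemma}\label{lem: wall exists}
If $G$ is cubulated then it has a wall.
\end{lemma}
\begin{proof}
The group $G$ acts geometrically on a CAT(0) cube complex, whose boundary we identify with $Z$. A hyperplane $W$ divides the complex into two closed convex half-spaces that meet in $W$. The subgroup $H$ that preserves each half-space acts cocompactly on $W$, so is quasiconvex with $\Lambda H=\partial W$. By considering rays from a point of $W$, we see that the boundaries $Z^\pm$ of the half-spaces cover $Z$ and meet in $\partial W$. We only need to choose $W$ so that both are proper.

Take a geodesic line $\gamma$ in the 1-skeleton, with ends $a$ and $b$. It crosses infinitely many hyperplanes, each exactly once. By hyperbolicity there is $r$ such that, whenever $a\in\partial W$, all points of $\gamma$ far enough towards $a$ lie within $r$ of $W$. The number of hyperplanes that meet a ball of radius $r$ is uniformly bounded, so only finitely many $W$ have $a\in\partial W$. The same goes for $b$. Hence $\gamma$ crosses some $W$ with $a,b\notin\partial W$, and then each of $Z^\pm$ omits one of $a$ and $b$.
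\end{proof}

For the rest of this section, we assume the following.
\begin{itemize}
\item[$(*)$] If $Q$ is a quasiconvex subgroup and $\Lambda Q\neq Z$, then $\Lambda Q$ is totally disconnected.
\end{itemize}

\begin{lemma}\label{lem: odd curve}
If $(*)$ holds and $G$ has a wall, then some simple closed curve in $Z$ is odd for some class. In particular, $D\neq0$.
\end{lemma}
\begin{proof}
Let $(H,Z^\pm)$ be a wall, and pick $a\notin Z^+$ and $b\notin Z^-$. These points lie on a simple closed curve, which they divide into arcs $\alpha$ and $\beta$. The compact sets $\alpha\cap\Lambda H$ and $\beta\cap\Lambda H$ are disjoint so, by $(*)$, some clopen $A\subseteq\Lambda H$ contains the first and misses the second. In the cover $t(A)$, the section $s^-$ fits together with $s^+$ over $\beta$, and with $\bar s^+$ over $\alpha$. So the lifts of $\alpha$ and $\beta$ that start at $s^-(a)$ have different endpoints.
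\end{proof}

\subsection{Twists generate}

We now cut $Z$ along all the translates of a wall under a finite-index subgroup. The pieces turn out to be totally disconnected, so every double cover comes from the way they are glued together.

\begin{proposition}\label{prop: generation}
Assume $(*)$. Let $(H,Z^\pm)$ be a wall with $H$ separable, and let $M$ be its twist space. Then $G_0M=D$ for every finite-index subgroup $G_0$ containing $H$.
\end{proposition}
\begin{proof}
For $i=gH$ in $I=G_0/H$, write $Z_i^\pm=gZ^\pm$ and $L_i=g\Lambda H$. We first arrange that the sets $L_i$ are pairwise disjoint. If $g\Lambda H$ meets $\Lambda H$, then applying (H3) to rays from $1$ and $g$ to a common point shows that $gH$ comes within a uniform distance $r$ of $H$. That is, $HgH$ contains an element of length at most $r$. We are free to shrink $G_0$ so, by separability, we may assume that all its elements of length at most $r$ lie in $H$. The $L_i$ are then disjoint.

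We claim that, for every $\sigma\in\{+,-\}^I$, the set
\[
E_\sigma=\bigcap_{i\in I}Z_i^{\sigma(i)}
\]
is totally disconnected (possibly empty). Fix $\epsilon>0$, and call $i\in I$ \emph{large} if both $Z_i^+$ and $Z_i^-$ have diameter at least $\epsilon$. Only finitely many $i$ are large. Otherwise, there would be shortest representatives $g_n$ of distinct large cosets such that $g_n$ and $g_n^{-1}$ both converge. By Lemma \ref{lem: shortest}, the limit of $g_n^{-1}$ would lie outside one of $Z^\pm$, whose $g_n$-translates would then shrink to a point by (H1), a contradiction.

If $\diam E_\sigma\geq\epsilon$ then there is at most one possible value of $\sigma(i)$ for each $i$ that is not large, so there are only finitely many such $\sigma$. The group $G_0$ is hyperbolic with boundary $Z$, and permutes the sets $E_\sigma$. By Lemma \ref{lem: null}, applied in $G_0$, any $E_\sigma$ with at least two points is the limit set of a quasiconvex subgroup, namely its stabiliser. Since $E_\sigma\neq Z$, the claim follows from $(*)$.

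Now let $x\in D$. Being compact and totally disconnected, $E_\sigma$ can be covered by finitely many disjoint open subsets of $Z$ of arbitrarily small diameter. So $x$ is trivial on a neighbourhood of $E_\sigma$ and hence, by compactness of $Z$, on $\bigcap_{j\in J}Z_j^{\sigma(j)}$ for some finite $J\subseteq I$. The same $J$ serves for every $\sigma'$ that agrees with $\sigma$ on $J$. By compactness of $\{+,-\}^I$, we can therefore choose one finite $J$ such that $x$ has a section $s_\tau$ over each of the closed sets
\[
P_\tau=\bigcap_{j\in J}Z_j^{\tau(j)}\,,\qquad\tau\in\{+,-\}^J\,.
\]

A point outside $\bigcup_{j\in J}L_j$ lies in exactly one $P_\tau$. Because the $L_j$ are disjoint, a point of $L_j$ lies in $P_\tau$ for exactly two indices $\tau$; these differ only at $j$, and are locally constant along $L_j$. So the set $A_j\subseteq L_j$ on which the two corresponding sections disagree is clopen in $L_j$. Let $m_j\in G_0M$ be the twist along $A_j$ for the translated wall, with sections $s_j^\pm$ over $Z_j^\pm$. The sections $s_\tau+\sum_js_j^{\tau(j)}$ of $x+\sum_jm_j$ agree on all overlaps of the finite closed cover $\{P_\tau\}$, so they define a global section. Hence $x=\sum_jm_j\in G_0M$.
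\end{proof}

\section{One-ended subgroups}\label{sec: proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $G$ be a cubulated hyperbolic group, necessarily torsion-free. Suppose that $G$ is not free and has no one-ended quasiconvex subgroup of infinite index. We must show that $G$ is a surface group.

By the theorems of Grushko and Stallings \cite{Stallings}, a finitely generated, torsion-free group is either free or has a one-ended free factor. Free factors of quasiconvex subgroups are quasiconvex, and proper free factors have infinite index. It follows that $G$ is one-ended and that its quasiconvex subgroups of infinite index are free. Subgroups of finite index have limit set $Z$, so $(*)$ holds. All quasiconvex subgroups are separable, by Theorem \ref{thm: agol}. Lemma \ref{lem: wall exists} provides a wall $(H,Z^\pm)$, with twist space $M$, and Lemma \ref{lem: odd curve} provides a simple closed curve $C\subseteq Z$ that is odd for some non-zero class.

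\medskip\noindent\emph{Step 1: some non-zero $y\in D$ is carried by a point.} If $M\neq D$, this follows from Propositions \ref{prop: generation} and \ref{prop: escape}, with $K=H$. If $M=D$, then any non-zero $y$ is carried by every translate of $\Lambda H$. Since $\Lambda H\neq Z$, some sequence of these translates converges to a point by (H1), and that point carries $y$ by (C3).

\medskip
From now on, let $K=\Stab(y)$. By Lemma \ref{lem: stabiliser}, $K$ is infinite and quasiconvex, and $\Lambda K=\Lambda_y$.

\medskip\noindent\emph{Step 2: $\{0,y\}$ is the twist space of a wall whose subgroup lies in $K$.} Choose a non-trivial $h\in K$. Its two fixed points $a,b$ lie in $\Lambda_y$, so $y$ has sections $s_a$ over $Z\sm\{a\}$ and $s_b$ over $Z\sm\{b\}$. Partition $Z\sm\{a,b\}$ into the open sets $U^+$, where these sections agree, and $U^-$, where they disagree. The sets $Y^\pm=U^\pm\cup\{a,b\}$ are closed. Over $Y^+$ the sections $s_a$ and $s_b$ fit together, and over $Y^-$ the sections $s_a$ and $\bar s_b$ do. So $y$ is trivial on each of $Y^\pm$, and in particular neither set is all of $Z$.

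By Theorem \ref{thm: peano}, the domains of $s_a$ and $s_b$ are connected, so each section is unique up to taking its opposite. The unordered pair $\{Y^+,Y^-\}$ therefore depends only on $y$, $a$ and $b$, and so is preserved by $h$. Thus $(\langle h^2\rangle,Y^\pm)$ is a wall. Its twist space contains $y$, and has at most two elements because $\{a,b\}$ has only two subsets up to complementation.

\medskip\noindent\emph{Step 3: $Z$ is a circle.} By Step 2 and Proposition \ref{prop: generation}, the subgroup $K$ and the subspace $\{0,y\}$ satisfy the hypotheses of Proposition \ref{prop: escape}. No point outside $\Lambda K=\Lambda_y$ carries $y$, so $D=\{0,y\}$. It follows that $K=G$, whence $\Lambda_y=Z$. It also follows that $C$ is odd for $y$, whence $\Lambda_y\subseteq C$. Therefore $Z=C$, and $G$ is a surface group by Theorem \ref{thm: circle}.
\end{proof}

\section{Questions}\label{sec: questions}

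Wilton asks for a version of Theorem \ref{thm: main} in cohomological dimension $n>2$: if every subgroup of infinite index in a cubulated hyperbolic group $G$ has dimension less than $n$, must the abelian group $H^n(G;\Z G)$ be finitely generated \cite[\S6]{Wilton}? The proof above proceeds by showing that $H^2(G;(\Z/2\Z)G)$ is finite, so it is natural to try it on this problem. The first obstacle is Lemma \ref{lem: finite}, since local connectedness only controls cohomology in degree one.

\begin{question}
Let $G$ be a cubulated hyperbolic group whose boundary has dimension $d\geq2$. Is there an analogue of Lemma \ref{lem: finite} for $\check H^d(\partial G;\Z/2\Z)$?
\end{question}

\end{document}
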